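\documentclass[11pt]{scrartcl}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lev}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Optimal Envy Bounds in Graphical Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In graphical cake cutting, a divisible resource forms the edges of a graph and every agent must receive a connected piece.
For agents with arbitrary additive valuations, Yuen and Suksompong achieved an additive envy of $1/2$ on all graphs and an envy factor of $3+\epsilon$ on stars.
We replace both bounds by the optimal ones.
For all graphs, we give a polynomial-time algorithm with additive envy at most $1/3$.
For stars, we prove by a topological argument that an allocation with envy factor at most $2$ always exists.
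We also obtain an envy factor of $9/2+\epsilon$ on all graphs in polynomial time.
Whether the factor $2$ can be attained on every graph remains open.
\end{abstract}

\section{Introduction}

Cake cutting asks how a divisible resource can be shared among agents who disagree about the values of its parts \citep{RobertsonWe98}.
When the resource is an interval, connectivity is no obstacle to fairness: there is always a division into connected pieces in which nobody prefers another agent's piece to her own \citep{Stromquist80,Su99}.

Resources such as road or cable networks branch, and \citet{BeiSu21} introduced \emph{graphical cake cutting} to model them.
Branching makes envy unavoidable.
If two agents divide a star with three equally valuable edges, one of them gets at most one edge, so she envies the other by an amount of at least $1/3$ and by a factor of at least~$2$.

\citet{YuenSu24} studied how small the envy can be kept.
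For identical valuations, they essentially matched the factor $2$.
For arbitrary valuations, their polynomial-time algorithms guarantee an additive envy of $1/2$ on all graphs and a factor of $3+\epsilon$ on stars, and they left open whether any constant factor is possible on all graphs.
This paper concerns arbitrary valuations.

\subsection{Our Results}

An allocation is \emph{$\alpha$-additive-EF} if no envy exceeds the amount $\alpha$, and \emph{$\alpha$-EF} if no envy exceeds the factor~$\alpha$.
As in the earlier work, the whole cake must be allocated and vertices may be shared.
Table~\ref{tab:summary} lists our results.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
& \textbf{Yuen--Suksompong} & \textbf{This paper} & \textbf{Lower bound} \\ \hline
General graphs, additive & $1/2$ & $1/3$ (Thm.~\ref{thm:additive}) & $1/3$ \\
General graphs, factor & open & $9/2+\epsilon$ (Thm.~\ref{thm:nash}) & $2$ \\
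Star graphs, factor & $3+\epsilon$ & $2$ (Thm.~\ref{thm:star}) & $2$
\end{tabular}
\caption{Envy bounds for arbitrary valuations. All upper bounds come with polynomial-time algorithms, except for Theorem~\ref{thm:star}.} \label{tab:summary}
\end{table}

In Section~\ref{sec:general}, we consider general graphs.
We first compute an exactly $1/3$-additive-EF allocation in polynomial time, which is optimal.
Like the algorithm of \citet{YuenSu24} and its interval predecessor \citep{GoldbergHoSu20}, ours cuts off one piece at a time.
It differs in two ways: each agent has her own changing threshold, and the ownership of a contested piece is postponed, so that a final matching step can either give the piece to one agent or split it between two.
We then compute a $(9/2+\epsilon)$-EF allocation by local search on the product of the agents' values.
The link between this product and envy is due to \citet{ArunachaleswaranBaKuRa19}, who showed that on an interval, a connected allocation maximizing the product is $4$-EF.

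In Section~\ref{sec:star}, we prove that every star admits a $2$-EF allocation.
The factor is optimal for every number of agents, so on stars, differing valuations force no more envy in the worst case than identical ones.
This result is existential: we do not obtain an efficient algorithm from its proof.
We also fall short of the natural goal of a factor $2$ on \emph{all} graphs; Section~\ref{sec:conclusion} explains where our argument needs the star.

\subsection{Further Related Work}

On an interval, \citet{BarmanKu23} computed in polynomial time a connected allocation that is roughly $1/4$-additive-EF and $2$-EF.
For graphical cakes, \citet{IgarashiZw24} studied exact envy-freeness without shared vertices, and \citet{DeligkasEiGa22} the complexity of deciding whether it is attainable.
Maximin share guarantees were given by \citet{ElkindSeSu21} and \citet{BeiHuSu26}.
Connected allocations of indivisible items on graphs form a parallel line of work \citep{BiloCaFl22,Igarashi23,BousquetCoToZe26}; the first two of these papers also combine Sperner's lemma with a smoothed treatment of indivisible objects.

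Our proof for stars uses two known ideas from topological combinatorics.
Lemma~\ref{lem:kkm} is a variant of the extension argument behind the topological Hall theorem \citep{AharoniHa00,Meshulam01}.
The shelling in Lemma~\ref{lem:connected} is an instance of the fact that independence complexes of chordal graphs are shellable \citep{VanTuylVi08,Woodroofe09}.
We prove both in the form that we need.

\section{Preliminaries} \label{sec:prelim}

We use the model of \citet{YuenSu24}.
The cake is a connected graph $G$ whose edges are copies of $[0,1]$.
A \emph{share} is a connected union of finitely many closed intervals of edges; a single point and the empty set also count as shares.
Shares are \emph{disjoint} if they have only finitely many points in common.

The agents form a set $N=\{1,\dots,n\}$ with $n\ge2$.
Agent $i$ has a nonnegative valuation $\mu_i$ that is additive over disjoint unions and satisfies $\mu_i(G)=1$.
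It is also divisible: every interval has a prefix worth any prescribed fraction of its value.
In particular, the value of an interval depends continuously on its endpoints.
Algorithms access valuations through the \textsc{Cut} and \textsc{Eval} queries of \citet{RobertsonWe98}.

An \emph{allocation} is a list $(A_1,\dots,A_n)$ of pairwise disjoint shares that cover $G$.
It is
\begin{itemize}
\item \emph{$\alpha$-additive-EF} if $\mu_i(A_j)\le\mu_i(A_i)+\alpha$ for all $i,j\in N$;
\item \emph{$\alpha$-EF} if $\mu_i(A_j)\le\alpha\,\mu_i(A_i)$ for all $i,j\in N$.
\end{itemize}

The lower bounds in Table~\ref{tab:summary} come from an example of \citet{BeiSu21}: a star with $2n-1$ edges, each worth $1/(2n-1)$ to everyone.
If every share were worth more than one edge, then all shares would contain the center and consist of at least two whole edges, which is impossible.
So some agent gets at most $1/(2n-1)$, and some other agent gets at least $2/(2n-1)$.
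This rules out every factor below $2$ and, for $n=2$, every additive bound below~$1/3$.

We need the following version of the \textsc{Divide} procedure of \citet{BeiSu21} and \citet{YuenSu24}, with individual thresholds.

\begin{lem} \label{lem:divide}
Let $H$ be a share, and let each agent $i$ in a set $N'\subseteq N$ have a threshold $t_i>0$, where $\mu_i(H)\ge t_i$ for some $i\in N'$.
In polynomial time, we can divide $H$ into two touching shares $Q$ and $H'$, and divide $Q$ into two shares $B$ and $B'$, called its \emph{parts}, such that
\begin{enumerate}[(a)]
\item $\mu_i(Q)\ge t_i$ for some $i\in N'$;
\item $\mu_i(B)\le t_i$, $\mu_i(B')\le t_i$, and $\mu_i(Q)<2t_i$ for all $i\in N'$.
\end{enumerate}
Here $B'$ may be empty and $H'$ may be a point.
\end{lem}

\begin{proof}
Turn $H$ into a rooted tree by repeatedly detaching one end of an edge on a cycle; connected subsets of the tree remain connected in $H$.
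Call a set \emph{heavy} if it is worth at least $t_i$ to some $i\in N'$.
Descend from the root to a vertex $v$ whose subtree is heavy while the subtrees of its children are not.
A \emph{branch} is the subtree of a child of $v$ together with the edge to $v$.

If some branch is heavy, move a knife from its child vertex towards $v$ until the portion below the knife first becomes heavy.
Let $Q=B$ be this portion and $B'=\emptyset$.
Otherwise, collect branches one at a time until their union $Q$ is heavy, and let $B'$ be the last branch and $B$ the union of the others.
In both cases the rest of the tree, including the point where $Q$ is attached, is connected.
\end{proof}

\section{General Graphs} \label{sec:general}

\subsection{\texorpdfstring{$1/3$}{1/3}-Additive-EF}

An agent who receives at least $1/3$ has envy at most $1/3$.
The difficulty is that a piece produced by Lemma~\ref{lem:divide} may be worth more than $1/3$ to several agents, only one of whom can have it.
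We say that a piece $Q$ \emph{offends} agent $i$ if $\mu_i(Q)>1/3$.

The algorithm maintains the remaining cake $R$, a set of \emph{active} agents, and a set of \emph{pending} pieces, which have been cut off but have no owner yet.
Initially $R=G$, all agents are active, and nothing is pending.
At any time, the \emph{debt} and the \emph{threshold} of an active agent $i$ are
\[
d_i=\max\Bigl(\{0\}\cup\bigl\{\mu_i(Q)-\tfrac13 : Q\text{ pending}\bigr\}\Bigr),
\qquad
t_i=\max\Bigl\{d_i,\ \tfrac12\bigl(\mu_i(R)-\tfrac13\bigr)\Bigr\}.
\]
A share worth $t_i$ protects agent $i$ both against the pieces already cut and against the cake that would remain.

\medskip
\noindent\textbf{Phase 1: Cut off pieces.}
While some active agent $i$ has $\mu_i(R)\ge t_i$, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:divide} to $R$ and the active agents, and remove the resulting piece $Q$ from~$R$.
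\item If $Q$ offends some active agent, make $Q$ pending.
Otherwise, give $Q$ to an active agent whose threshold in Step~1 it meets.
This agent is \emph{served} and becomes inactive.
\item While some nonempty set $S$ of pending pieces offends exactly $|S|$ active agents in total, give each of these agents a different piece of $S$ that offends her.
These agents become inactive, and the pieces are no longer pending.
\end{enumerate}

\noindent\textbf{Phase 2: Resolve the pending pieces.}
Assign to each pending piece one active agent whom it offends, using each agent at most once.
Then repeat the following move as long as possible.
If a pending piece $Q$ has only one assigned agent, and $Q$ offends an active agent who is either unassigned or one of \emph{two} agents assigned to a piece cut after $Q$, then (re)assign this agent to $Q$.
Finally, a piece with one assigned agent goes to that agent, and a piece with two assigned agents is split into its parts, one for each.

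\medskip
\noindent\textbf{Phase 3: Allocate the remainder.}
If some active agent is unassigned, give her $R$; any other unassigned agents get the empty share.
Otherwise, append $R$ to a share that touches it and is contained in the piece that was cut last.

\begin{thm} \label{thm:additive}
For every instance of graphical cake cutting, a $1/3$-additive-EF allocation can be computed in time polynomial in $n$ and the size of $G$.
\end{thm}

We first record the invariants of Phase~1.

\begin{lem} \label{lem:invariants}
Phase~1 is well defined, and the following hold before and after each of its iterations.
\begin{enumerate}[(a)]
\item Every nonempty set $S$ of pending pieces offends at least $|S|+1$ active agents.
\item Every piece cut so far that offends an active agent is pending.
\item Every active agent $i$ has $0<t_i\le1/3$.
\item An active agent $i$ is offended by at most two of the pieces cut so far.
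If she is offended by $Q_1$ and a later piece $Q_2$, then $\mu_i(Q_1)>1/2$, and her threshold when $Q_2$ was cut was $\mu_i(Q_1)-1/3$.
\end{enumerate}
\end{lem}

\begin{proof}
All statements hold initially, and we argue by induction.

(a) Step~2 either removes one agent or adds one piece that offends somebody.
Afterwards, every set $S$ of pending pieces still offends at least $|S|$ active agents.
By Hall's theorem, the matching in Step~3 exists.
Removing a set $S$ together with its $|S|$ agents preserves Hall's condition, and Step~3 ends only when the condition is strict for all nonempty sets.

(b) A piece given out in Step~2 offends no active agent, and all agents offended by a piece given out in Step~3 become inactive.

(c) A new piece is worth less than $2t_i\le2/3$ to agent $i$, so $d_i$, and hence $t_i$, stays at most $1/3$.
By (b), the debt of an active agent never decreases.
If it is positive, then $t_i>0$.
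If it is still zero, then the new piece was worth less than $2t_i=\mu_i(R)-1/3$, so the new remainder is worth more than $1/3$ and again $t_i>0$.

(d) Three disjoint pieces cannot all be worth more than $1/3$.
When $Q_2$ was cut, we had $t_i>\mu_i(Q_2)/2>1/6$.
At that time $\mu_i(R)\le1-\mu_i(Q_1)<2/3$, so $\frac12(\mu_i(R)-\frac13)<1/6$.
Hence $t_i=d_i=\mu_i(Q_1)-1/3$, which gives $\mu_i(Q_1)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
By Lemma~\ref{lem:invariants}(a), the pending pieces can be matched to distinct active agents.
So Phase~2 can start, and Phase~1 cuts at most $n$ pieces.
A set $S$ for Step~3 exists exactly when the deletion of some active agent violates Hall's condition, so it can be found by bipartite matching.
In Phase~2, each agent moves at most twice by Lemma~\ref{lem:invariants}(d).
The running time is therefore polynomial, and the output is clearly an allocation.

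Fix an agent $i$, and let $u$ be her value for what she holds before Phase~3.
We show that every other share is worth at most $u+1/3$ to her.
If she receives an entire piece that offends her, this holds because $u>1/3$.

Suppose next that she is served with a piece $Q$, and consider $R$, $d_i$, and $t_i$ just before $Q$ was cut.
Every other final share lies either in an earlier piece or in $R\setminus Q$.
An earlier piece is worth at most $d_i+1/3\le u+1/3$ by Lemma~\ref{lem:invariants}(b), and
\[
\mu_i(R\setminus Q)\le 2t_i+\tfrac13-u\le u+\tfrac13.
\]

In the remaining cases, agent $i$ is active at the end of Phase~1.
From now on, $R$ and $d_i$ refer to that time.
The stopping condition gives $\mu_i(R)<t_i$, which forces $t_i=d_i$, so $\mu_i(R)<d_i\le1/3$.
Moreover, each part of each piece is worth at most $1/3$ to her.
\begin{itemize}
\item \textbf{Case 1: Agent $i$ is unassigned.}
Since Phase~2 has ended, every piece that offends her is split.
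The remainder $R$ forms a share by itself.
Thus every share is worth at most $1/3$ to her.

\item \textbf{Case 2: Agent $i$ receives a part of a piece $Q$.}
Then $u\ge\mu_i(Q)-1/3$.
Since Phase~2 has ended, an unsplit piece that offends her must have been cut after $Q$, so it is worth less than $1/2<\mu_i(Q)\le u+1/3$ by Lemma~\ref{lem:invariants}(d).
It remains to consider a share $S\cup R$ created in Phase~3, where $S$ lies in the last piece and belongs to another agent.
\begin{itemize}
\item Suppose that $Q$ is the first piece that offends her.
Then $u\ge d_i>\mu_i(R)$, and we are done if $\mu_i(S)\le1/3$.
Otherwise $S$ is a second offending piece, so $\mu_i(Q)>1/2$ and $\mu_i(S\cup R)<1/2<\mu_i(Q)\le u+1/3$.
\item Suppose that an earlier piece $Q_1$ offends her.
By Lemma~\ref{lem:invariants}(d), the other part of $Q$ is worth at most $\mu_i(Q_1)-1/3$, so $u>2/3-\mu_i(Q_1)$.
The share $S\cup R$ is disjoint from $Q_1$ and from her own share, so it is worth at most $1-\mu_i(Q_1)-u<1/3$. \qedhere
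\end{itemize}
\end{itemize}
\end{proof}

\subsection{\texorpdfstring{$(9/2+\epsilon)$}{(9/2 + eps)}-EF}

For a multiplicative guarantee, we let an envious agent give up her share and split the envied share with its owner.
The next lemma bounds the loss in such a split.

\begin{lem} \label{lem:split}
Let $H$ be a share with positive value for agents $i$ and $j$.
In polynomial time, we can divide $H$ into shares $H_i$ and $H_j$ with $\mu_i(H_i)\,\mu_j(H_j)\ge\frac29\,\mu_i(H)\,\mu_j(H)$.
\end{lem}

\begin{proof}
Rescale so that $\mu_i(H)=\mu_j(H)=1$, and let $\nu=(\mu_i+\mu_j)/2$.
Subdivide the edges of $H$ so that each is worth at most $1/3$ to both agents.
As in the proof of Lemma~\ref{lem:divide}, find a vertex whose subtree has $\nu$-value at least $1/3$ while the subtrees of its children do not.
Every branch at this vertex has $\nu$-value below $2/3$.
Take a branch of $\nu$-value at least $1/3$ if there is one, and otherwise collect branches until they reach $1/3$.
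This divides $H$ into two shares, one of which is a share $Q$ with $s:=\nu(Q)\in[1/3,2/3]$.
Give $Q$ to the agent who values it more and the rest to the other.
With $\delta=|\mu_i(Q)-\mu_j(Q)|/2$, the product of their values is $(s+\delta)(1-s+\delta)\ge s(1-s)\ge2/9$.
\end{proof}

\begin{thm} \label{thm:nash}
For every instance of graphical cake cutting and every $\epsilon>0$, a $(9/2+\epsilon)$-EF allocation can be computed in time polynomial in $n$, $1/\epsilon$, and the size of $G$.
\end{thm}

\begin{proof}
Assume that $\epsilon\le1$.
Apply Lemma~\ref{lem:divide} $n-1$ times with all thresholds equal to $1/(2n)$, each time giving the piece to a remaining agent whose threshold it meets, and give the rest to the last agent.
A remaining agent loses less than $1/n$ in each step, so this is possible and everyone gets at least $1/(2n)$.

While there are agents $i,j$ with $\mu_i(A_j)>(9/2+\epsilon)\mu_i(A_i)$, divide $A_j$ between them by Lemma~\ref{lem:split}.
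The old share of $i$ touches one of the $n$ current shares because $G$ is connected; append it to such a share.
This multiplies $\prod_k\mu_k(A_k)$ by at least $\frac29(\frac92+\epsilon)=1+2\epsilon/9$.
The product starts at $(2n)^{-n}$ or more and never exceeds $1$, so there are $O(n\log n/\epsilon)$ iterations.
Each takes polynomial time, as a share meets an edge in at most two maximal intervals.
\end{proof}

\section{Star Graphs} \label{sec:star}

\begin{thm} \label{thm:star}
Every instance of graphical cake cutting on a star admits a $2$-EF allocation.
\end{thm}

We look for positive weights $y_1,\dots,y_n$ and an allocation such that, after multiplying $\mu_i$ by $y_i$, agent $i$ values her own share at about $1$ or more and every share at $2$ or less.
For given weights, we cut the edges into \emph{segments} worth at most $1$ to everyone and group the segments at the center into \emph{units}, again worth at most $1$ to everyone.
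If there are few enough units and the agents can claim disjoint, sufficiently valuable sets of units, then the unclaimed units can be distributed harmlessly.
A Sperner-type lemma will provide suitable weights.
The main obstacle is that a greedy grouping changes abruptly with the weights, so we use a smoothed greedy procedure.

Let the star have $m$ edges and center $v$.
Until the final proof, we assume that every interval of positive length has positive value for every agent, and we fix $\epsilon\in(0,1)$.

\subsection{Segments and Units}

Let $\Lambda=n(n+1)m$, and let $\Delta$ be the simplex of all $y=(y_0,y_1,\dots,y_n)\ge0$ with $\sum_{i=0}^ny_i=\Lambda$.
The coordinate $y_0$ is only a slack variable.
Given $y\in\Delta$, associate with each portion $S$ of the cake the vector $a(S)=(y_i\mu_i(S))_{i\in N}$.
For a nonnegative vector $x$, write $\lev{x}$ for its largest coordinate.
The \emph{level} of $S$ is $\lev{a(S)}$, and $S$ is \emph{wanted} if its level is at least $1-\epsilon$.

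Starting from its leaf, cut each edge into $\Lambda+2$ consecutive \emph{segments}, each as long as possible subject to having level at most $1$.
A segment that does not contain $v$ is called \emph{inner}; it has level exactly $1$.
There are at most $\Lambda$ inner segments, so the segments cover the star and the last segment of each edge is just the point $v$.
By our assumption on the valuations, the endpoints of the segments depend continuously on $y$.
In particular, an inner segment stays inner when $y$ changes slightly.
List the segments edge by edge as $1,\dots,L$, where $L=m(\Lambda+2)$, and let $a_e$ be the vector of segment $e$.
Note that $a_L=0$.

\paragraph{The smoothed greedy procedure.}
Let $\eta=\epsilon/(2L+3)$, and let $\one$ be the all-ones vector.
For $x\in[0,1]^n$, let $\lambda(x)$ be $0$ if $\lev{x}\le1-3\eta$, be $1$ if $\lev{x}\ge1-2\eta$, and be linear in $\lev{x}$ in between.
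We call $x$ \emph{ripe} if $\lambda(x)>0$.
Define
\[
b_e=(1-\lambda(a_e))(a_e+2\eta\one)+\lambda(a_e)\one,
\qquad
\widehat{x}=(1-\lambda(x))\,x+\lambda(x)\lev{x}\,\one .
\]
Then $\widehat x\ge x$ and $\lev{\widehat x}=\lev{x}$.
Segment $e$ is \emph{large} if $\lev{a_e}\ge1-2\eta$, in which case $b_e=\one$.
Otherwise it is \emph{small}, and $a_e+2\eta\one\le b_e\le\one$.

The procedure reads the segments in order.
Its state is a pair $(c,w)$ consisting of an integer $c$ and a vector $w\ge0$ with $\lev{w}<1$, and it starts at $(0,0)$.
Informally, $c$ counts completed bundles and $w$ describes the current one.
On reading $e$, it sets $u=\widehat w+b_e$ and moves to
\[
\begin{cases}
(c,\ u) & \text{if }\lev{u}<1,\\[2pt]
\bigl(c+1,\ \max\{\lambda(w),\lambda(a_e)\}\cdot(u-\one)^+\bigr) & \text{if }\lev{u}\ge1,
\end{cases}
\]
where the positive part is taken coordinatewise.
In the second case, we say that $e$ \emph{overflows}; the new vector is then at most $\widehat w$ and at most $b_e$.
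Let $T_e$ be the value of $c+\lev{w}$ after reading $e$, with $T_0=0$, and write $T(y)=T_L$.

\begin{lem} \label{lem:tally}
\begin{enumerate}[(a)]
\item Each $T_e$ is a continuous function of $y$.
\item Reading a large segment changes $(c,w)$ to $(c+1,\widehat w)$.
\item If $e$ is small, then $T_e>T_{e-1}$; if in addition $e$ does not overflow, then $T_e\ge T_{e-1}+2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (b) and (c) follow directly from the definitions.
For (a), also allow states with $\lev{w}=1$, and identify every such state $(c,w)$ with $(c+1,0)$.
Under this identification, the two cases of the rule agree when $\lev{u}=1$, so the new state is a continuous function of $(w,a_e)\in[0,1]^n\times[0,1]^n$ for each $c$.
The rule also respects the identification: if $\lev{w}=1$, then $\widehat w=\one$ and $\lambda(w)=1$, so $(c,w)$ is sent to $(c+1,b_e)$, as is $(c+1,0)$.
Since $a_e$ ranges over a compact cube, the rule induces a map on the quotient space that is jointly continuous in the state and $a_e$.
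Finally, $c+\lev{w}$ is continuous on the quotient space, and $a_e$ is continuous in $y$.
\end{proof}

\paragraph{Units.}
We insert \emph{breaks} into the list of segments as follows:
\begin{itemize}
\item before a small segment $e$, if $T_{e-1}\le k-\eta$ and $T_e\ge k$ for some integer $k$;
\item after a small segment $e$, if $T_{e-1}\le k-2\eta$ and $T_e\ge k-\eta$ for some integer $k$;
\item after a large segment $e$, if $\lev{a_e}\le1-\eta$.
\end{itemize}
Each large segment is a \emph{unit} by itself, and two small segments belong to the same \emph{unit} if there is no break between them.
For a small segment $e$, we have the following.
\begin{enumerate}[(B1)]
\item If $e$ overflows from a state with $\lev{w}\le1-\eta$, there is a break before $e$.
If moreover $\lev{w}\le1-2\eta$, there is also a break after $e$.
\item If $\lev{w}\ge1-\eta$ right after $e$ is read, there is a break after $e$.
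\item If $e$ overflows, a break separates $e$ from all earlier small segments.
\end{enumerate}
Here (B1) is immediate.
For (B2), take $k$ to be the new value of $c$ plus one, and use Lemma~\ref{lem:tally}(c) if $e$ does not overflow.
For (B3), either (B1) applies to $e$, or (B2) applies to the preceding small segment, because large segments do not change $\lev{w}$.

\begin{lem} \label{lem:units}
Let $y\in\Delta$.
\begin{enumerate}[(a)]
\item Every unit has level at most $1$.
\item If $y'$ is close enough to $y$, every unit for $y'$ is a union of units for $y$.
\item If $T(y)=n-\eta$ and $s$ segments are inner, then at most $2(n-s)-1$ units are not inner segments.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a unit of small segments $e_1<\dots<e_p$ with $p\ge2$; the other units are single segments.
We claim that $w\ge a_{e_1}$ after $e_1$ is read.
This is clear if $e_1$ does not overflow.
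If it does, then (B1) shows that it was read from a state with $\lev{w}>1-2\eta$.
In that state $\lambda(w)=1$ and $\widehat w\ge(1-2\eta)\one$, so the new vector is at least $b_{e_1}-2\eta\one\ge a_{e_1}$.
By (B3), none of $e_2,\dots,e_p$ overflows, and large segments in between do not decrease $w$.
So after $e_p$ is read, $a_{e_1}+\dots+a_{e_p}\le w\le\one$.

(b) Let $e<e'$ be in the same unit for $y$.
Then both are small, every large segment between them has level above $1-\eta$, and the small segments create no break between them.
By continuity, these are open conditions on $y$.
So $e$ and $e'$ are also in the same unit for~$y'$.

(c) Let $q$ be the number of large segments and $r=n-q$.
Subtract from each $T_e$ the number of large segments among $1,\dots,e$; this does not affect the rules for breaks.
By Lemma~\ref{lem:tally}, the intervals $[T_{e-1},T_e]$ of the small segments now have positive lengths and tile $[0,r-\eta]$.
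An integer $k$ can create a break at $e$ only if $k-\eta\in[T_{e-1},T_e]$.
If $k-\eta$ lies in just one interval, it creates at most two breaks.
If it is the common endpoint of two intervals, it creates at most a break after the first segment and one before the second.
The integer $k=r$ can only create a break after segment $L$, which separates nothing.
The large segments create at most $q-s$ breaks, since inner segments have level $1$.
So the small segments form at most $2(r-1)+(q-s)+1$ units.
Adding the $q-s$ large segments that are not inner gives $2(n-s)-1$.
\end{proof}

\subsection{Packings}

Throughout this subsection, fix $y$ with $T(y)=n-\eta$.
A \emph{claim} is a nonempty set of segments that is a union of units, and that either is a single inner segment or contains no inner segment.
Two claims are \emph{compatible} if they have no segment in common and, in case both have at least two segments, one lies entirely before the other in the list.

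A \emph{bid} is a pair $(i,C)$, where $i\in N$ and $C$ is a claim of level at most $2$ with $y_i\mu_i(C)\ge1-\epsilon$.
A \emph{packing} is a set of $n$ bids with pairwise compatible claims that includes a bid for every inner segment.
The same agent may appear in several bids of a packing.

\begin{lem} \label{lem:packing}
There is a packing.
\end{lem}

\begin{proof}
We run the procedure and choose one wanted claim whenever $c$ increases.
We also maintain a \emph{pool} $D$, initially empty.
It consists of unclaimed small segments that come after all chosen claims with two or more segments, and it satisfies
\begin{equation} \label{eq:pool}
D\text{ is wanted}\qquad\text{or}\qquad w\le a(D)+2\eta|D|\,\one ,
\end{equation}
where $|D|$ is the number of segments in $D$.
Since $3\eta+2\eta L=\epsilon$, this implies that $D$ is wanted whenever $w$ is ripe.
Suppose that $e$ is read from the state $(c,w)$.
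\begin{itemize}
\item \textbf{Case 1: $e$ is large.}
Choose $\{e\}$ and keep the pool.
The vector $w$ changes only if it is ripe, in which case $D$ is wanted.
\item \textbf{Case 2: $e$ is small and does not overflow.}
Add $e$ to the pool.
If $w$ or $a_e$ is ripe, the new pool is wanted.
Otherwise the new vector is $w+a_e+2\eta\one$.
\item \textbf{Case 3: $e$ is small and overflows, and $w$ is ripe.}
Choose $D$, and let the new pool be $\{e\}$.
If $a_e$ is ripe, the new pool is wanted.
Otherwise the new vector is at most $b_e=a_e+2\eta\one$.
\item \textbf{Case 4: $e$ is small and overflows, and $a_e$ is ripe but $w$ is not.}
Choose $\{e\}$ and keep the pool.
The new vector is at most $w$.
\item \textbf{Case 5: $e$ is small and overflows, and neither $w$ nor $a_e$ is ripe.}
Choose $D\cup\{e\}$, which is wanted by \eqref{eq:pool} because $\lev{w+a_e+2\eta\one}\ge1$.
Empty the pool; the new vector is $0$.
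\end{itemize}
In every case, \eqref{eq:pool} is preserved.
At the end, $c=n-1$ and $\lev{w}=1-\eta$, so the pool is wanted and we choose it as well.

We have chosen $n$ pairwise compatible wanted sets, including all inner segments.
They are unions of units: in Case~3 a break separates $e$ from the earlier small segments by (B3), and in Cases~4 and~5 there are breaks on both sides of $e$ by (B1).
Shrink each set to a minimal wanted union of units.
This preserves compatibility, and the resulting claims have level at most $2$ by Lemma~\ref{lem:units}(a).
Each is wanted, so it yields a bid.
\end{proof}

Let $\mathcal P(y)$ be the simplicial complex whose facets are the packings.

\begin{lem} \label{lem:connected}
The complex $\mathcal P(y)$ is $(n-2)$-connected.
\end{lem}

\begin{proof}
A nonempty pure shellable complex of dimension $n-1$ is $(n-2)$-connected \citep{Bjorner95}.
It therefore suffices to order the packings so that whenever $F'$ precedes $F$, there are bids $h\in F\setminus F'$ and $g$ for which $(F\setminus\{h\})\cup\{g\}$ is a packing preceding $F$.

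Order the bids as follows: first those for inner segments, then those for other single segments, and then the rest by the last segment of their claim, with ties broken arbitrarily.
Let $F'$ precede $F$ if the first bid $g$ in their symmetric difference belongs to $F'$.
The bids of $F$ before $g$ belong to $F'$, so they are compatible with $g$.

At most one bid of $F$ is incompatible with $g$.
If the claim of $g$ is a single segment, this is because every incompatible claim contains that segment.
Otherwise, let $\ell$ be the last segment of the claim of $g$.
An incompatible bid of $F$ comes after $g$, so its claim has at least two segments and ends at or after $\ell$.
Being incompatible, it starts at or before $\ell$.
No two such claims are compatible with each other.

Let $h$ be the incompatible bid if there is one, and any bid in $F\setminus F'$ otherwise.
Then $h\notin F'$, and $h$ comes after $g$.
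If $g$ is a bid for an inner segment, then $h$ is a bid for the same segment.
If not, then neither is $h$.
So $(F\setminus\{h\})\cup\{g\}$ is a packing, and it precedes~$F$.
\end{proof}

\subsection{Choosing the Weights}

Suppose that the elements of a finite set $V$ have colors in $\{0,1,\dots,n\}$.
A subset of $V$ is \emph{rainbow} if it contains all $n+1$ colors.

\begin{lem} \label{lem:kkm}
For each $y\in\Delta$, let $\mathcal K(y)$ be an $(n-1)$-connected simplicial complex with vertices in $V$.
Suppose that
\begin{enumerate}[(a)]
\item $\mathcal K(y')\subseteq\mathcal K(y)$ for all $y'$ in some neighborhood of $y$;
\item $\mathcal K(y)$ has no vertex of color $i$ if $y_i=0$.
\end{enumerate}
Then some $\mathcal K(y)$ has a rainbow simplex.
\end{lem}

\begin{proof}
Call an open ball in $\Delta$ with center $y$ \emph{good} if each of its points $y'$ satisfies $\mathcal K(y')\subseteq\mathcal K(y)$ and has $y'_i>0$ whenever $y_i>0$.
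Every point is the center of arbitrarily small good balls.
Set $\delta_{n+1}=1$.
For $d=n,\dots,0$ in turn, cover $\Delta$ with good balls of radius at most $\delta_{d+1}$, and choose a positive $\delta_d\le\delta_{d+1}$ such that every set of diameter at most $3\delta_d$ lies in one of these balls.

Triangulate $\Delta$ with mesh at most $\delta_0$.
The $\delta_d$-neighborhood of a $d$-dimensional simplex $\sigma$ lies in a good ball of radius at most $\delta_{d+1}$; let $y^\sigma$ be its center.
If $\tau$ is a proper face of $\sigma$, then $y^\tau$ is within distance $\delta_d$ of $\tau$, so $\mathcal K(y^\tau)\subseteq\mathcal K(y^\sigma)$.
Since the complexes are $(n-1)$-connected, we can build, skeleton by skeleton, a continuous map $f$ on $\Delta$ with $f(\sigma)\subseteq\mathcal K(y^\sigma)$ for every $\sigma$.

Let $\pi$ be the simplicial map that sends each element of $V$ to the vertex of $\Delta$ indexed by its color.
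If $\sigma$ lies in the facet $\{y_i=0\}$, then $y^\sigma_i=0$ by goodness, so $\pi(f(\sigma))$ lies in that facet by (b).
Thus $\pi\circ f$ maps every face of $\Delta$ into itself, and such a map is surjective by Brouwer's theorem.
If $\pi(f(y))$ is the barycenter of $\Delta$, then $f(y)$ lies in a rainbow simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $V$ consist of all pairs $(i,C)$ with $i\in N$ and $C\subseteq\{1,\dots,L\}$, together with extra elements $z_0,z_1,\dots,z_n$.
Give $(i,C)$ and $z_i$ the color $i$.
Let $\mathcal Z(y)$ be the full simplex on those $z_i$ with $i\in N$ and $y_i=\max_{j\in N}y_j$.
Writing $*$ for the join and $\sqcup$ for the disjoint union, define
\[
\mathcal K(y)=
\begin{cases}
\{z_0\} & \text{if }T(y)<n-\eta,\\
\mathcal P(y)*\bigl(\{z_0\}\sqcup\mathcal Z(y)\bigr) & \text{if }T(y)=n-\eta,\\
\mathcal Z(y) & \text{if }T(y)>n-\eta.
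\end{cases}
\]
The first and third complexes are contractible.
The second is homotopy equivalent to the suspension of $\mathcal P(y)$, so it is $(n-1)$-connected by Lemma~\ref{lem:connected}.

We check condition (a) of Lemma~\ref{lem:kkm}.
The function $T$ is continuous, and $\mathcal Z(y')\subseteq\mathcal Z(y)$ for $y'$ near $y$.
It remains to see that if $T(y')=T(y)=n-\eta$ and $y'$ is near $y$, then every packing for $y'$ is a packing for $y$.
This holds because unions of units for $y'$ are unions of units for $y$ by Lemma~\ref{lem:units}(b), the inequalities defining the finitely many possible bids are closed, and segments that are inner for $y$ are inner for $y'$.

Next we check condition (b).
If $y_0=0$, then $y_i\ge(n+1)m$ for some $i\in N$, so some edge has level at least $n+1$ and contains at least $n$ inner segments.
Hence $T(y)\ge n$, and $z_0$ is absent.
If $y_i=0$ for some $i\in N$, then agent $i$ has no bid.
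Also, $z_i$ belongs to $\mathcal Z(y)$ only if $y_1=\dots=y_n=0$, and then $T(y)=2\eta L<1$, so $\mathcal K(y)=\{z_0\}$.

By Lemma~\ref{lem:kkm}, some $\mathcal K(y)$ has a rainbow simplex.
This simplex contains $z_0$, and hence no other $z_i$.
So $T(y)=n-\eta$, and there is a packing with exactly one bid $(i,C_i)$ for each agent~$i$.

Let $s$ segments be inner, and suppose that $p$ of the other $n-s$ claims consist of a single unit.
These $n-s$ claims use at least $2(n-s)-p$ units, so fewer than $p$ units are unclaimed by Lemma~\ref{lem:units}(c).
Add each unclaimed unit to a different one of the $p$ single-unit claims, and let $A_i$ be the resulting portion of agent $i$.
It is either an inner segment or a union of segments containing $v$, so it is connected.
The shares cover the star, and each has level at most $2$.
Therefore, for all $i,j\in N$,
\[
y_i\mu_i(A_j)\le2\le\frac{2}{1-\epsilon}\,y_i\mu_i(A_i).
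\]
Since $y_i>0$, the allocation is $\frac{2}{1-\epsilon}$-EF.

Finally, consider arbitrary valuations, and let $\mu_0$ be the length measure, normalized to total value $1$.
Apply the above to the valuations $(1-\epsilon)\mu_i+\epsilon\mu_0$ for a sequence of values $\epsilon\to0$.
Each resulting allocation divides each edge into at most $n$ intervals.
Pass to a subsequence along which the owners of these intervals, their order, and the set of intervals containing $v$ are fixed, and all endpoints converge.
The limit is an allocation, and it is $2$-EF by continuity.
\end{proof}

Theorem~\ref{thm:star} extends to every graph whose edges can be partitioned into trails that start at a common vertex.
Indeed, unfolding the trails gives a star, and shares of this star remain connected in the original graph.

\section{Conclusion and Future Work} \label{sec:conclusion}

For arbitrary valuations, we have determined the best additive envy bound that can be guaranteed on all graphs and attained it in polynomial time.
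We have also determined the best envy factor on stars, and given a polynomial-time constant-factor guarantee on all graphs.

The main question that we leave open is whether every graphical cake admits a $2$-EF allocation.
Our proof relies on the fact that in a star, an unclaimed unit can be attached through the center to any agent who holds a single unit there.
In a general tree, such an agent may be far away, and passing the unit along a path changes the shares of the agents in between.
It is also open whether a $(2+\epsilon)$-EF allocation of a star can be computed in polynomial time, and how far the factor $9/2$ can be lowered by efficient algorithms.

\begin{thebibliography}{99}

\bibitem[Aharoni and Haxell(2000)]{AharoniHa00}
R.~Aharoni and P.~Haxell.
Hall's theorem for hypergraphs.
\emph{Journal of Graph Theory}, 35(2):83--88, 2000.

\bibitem[Arunachaleswaran et~al.(2019)]{ArunachaleswaranBaKuRa19}
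E.~R. Arunachaleswaran, S.~Barman, R.~Kumar, and N.~Rathi.
Fair and efficient cake division with connected pieces.
In \emph{WINE}, pages 57--70, 2019.

\bibitem[Barman and Kulkarni(2023)]{BarmanKu23}
S.~Barman and P.~Kulkarni.
Approximation algorithms for envy-free cake division with connected pieces.
In \emph{ICALP}, pages 16:1--16:19, 2023.

\bibitem[Bei et~al.(2026)]{BeiHuSu26}
X.~Bei, H.~Hummel, and W.~Suksompong.
Ordinal maximin guarantees in graphical cake cutting.
arXiv:2612.14111, 2026.

\bibitem[Bei and Suksompong(2021)]{BeiSu21}
X.~Bei and W.~Suksompong.
Dividing a graphical cake.
In \emph{AAAI}, 2021. arXiv:1910.14129.

\bibitem[Bil\`o et~al.(2022)]{BiloCaFl22}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker.
Almost envy-free allocations with connected bundles.
\emph{Games and Economic Behavior}, 131:197--221, 2022.

\bibitem[Bj\"orner(1995)]{Bjorner95}
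A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem[Bousquet et~al.(2026)]{BousquetCoToZe26}
N.~Bousquet, F.~Connor, A.~Totschnig, and S.~Zeitoun.
Fair division of graphs: Beyond traceability.
arXiv:2608.29902, 2026.

\bibitem[Deligkas et~al.(2022)]{DeligkasEiGa22}
A.~Deligkas, E.~Eiben, R.~Ganian, T.~Hamm, and S.~Ordyniak.
The complexity of envy-free graph cutting.
In \emph{IJCAI}, pages 237--243, 2022.

\bibitem[Elkind et~al.(2021)]{ElkindSeSu21}
E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
Graphical cake cutting via maximin share.
In \emph{IJCAI}, 2021.

\bibitem[Goldberg et~al.(2020)]{GoldbergHoSu20}
P.~W. Goldberg, A.~Hollender, and W.~Suksompong.
Contiguous cake cutting: Hardness results and approximation algorithms.
\emph{Journal of Artificial Intelligence Research}, 69:109--141, 2020.

\bibitem[Igarashi(2023)]{Igarashi23}
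A.~Igarashi.
How to cut a discrete cake fairly.
In \emph{AAAI}, 2023.

\bibitem[Igarashi and Zwicker(2024)]{IgarashiZw24}
A.~Igarashi and W.~S. Zwicker.
Fair division of graphs and of tangled cakes.
\emph{Mathematical Programming}, 2024. arXiv:2102.08560.

\bibitem[Meshulam(2001)]{Meshulam01}
R.~Meshulam.
The clique complex and hypergraph matching.
\emph{Combinatorica}, 21(1):89--94, 2001.

\bibitem[Robertson and Webb(1998)]{RobertsonWe98}
J.~Robertson and W.~Webb.
\emph{Cake-Cutting Algorithms: Be Fair if You Can}.
A~K Peters, 1998.

\bibitem[Stromquist(1980)]{Stromquist80}
W.~Stromquist.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 87(8):640--644, 1980.

\bibitem[Su(1999)]{Su99}
F.~E. Su.
Rental harmony: Sperner's lemma in fair division.
\emph{American Mathematical Monthly}, 106(10):930--942, 1999.

\bibitem[Van Tuyl and Villarreal(2008)]{VanTuylVi08}
A.~Van Tuyl and R.~H. Villarreal.
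Shellable graphs and sequentially Cohen--Macaulay bipartite graphs.
\emph{Journal of Combinatorial Theory, Series A}, 2008. arXiv:math/0701296.

\bibitem[Woodroofe(2009)]{Woodroofe09}
R.~Woodroofe.
Vertex decomposable graphs and obstructions to shellability.
\emph{Proceedings of the American Mathematical Society}, 2009. arXiv:0810.0311.

\bibitem[Yuen and Suksompong(2024)]{YuenSu24}
S.~M. Yuen and W.~Suksompong.
Approximate envy-freeness in graphical cake cutting.
\emph{Discrete Applied Mathematics}, 2024. Conference version in \emph{IJCAI}, 2023. arXiv:2304.11659.

\end{thebibliography}

\end{document}
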